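\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\del}[1]{\frac{\partial}{\partial #1}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\ZZ}{\mathbf{Z}}

\begin{document}

\title[The orbit closures of Chazy's equations]{The orbit closures of Chazy's homogeneous equations, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020 34M55, 34M45, 32M25}

\begin{abstract}
Guillot described the curves and surfaces that carry the generic orbits of Chazy's homogeneous third-order equations. His proof relies on computer algebra. We give a short proof in which every calculation can be done by hand. It yields open embeddings into smooth projective surfaces and establishes the Zariski density of the orbits, except for Chazy~XI with $k$ divisible by $2$ or~$3$, where the orbits are algebraic.
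\end{abstract}
\maketitle

\section{Introduction}
Chazy's search~\cite{chazy} for third-order equations with single-valued solutions led him to the following members of the family
\begin{equation}\label{eq:chazy}\phi'''=P(\phi,\phi',\phi''),\qquad P(x,y,z)=a_3x^4+a_2x^2y+a_1y^2+\delta xz,\end{equation}
which we normalize as in~\cite{guillot}:
\begin{align}
\tag{II} \phi''' & = 2\phi\phi''+2(\phi')^2, \displaybreak[0]\\
\tag{IV} \phi''' & =  3\phi\phi''+3(\phi')^2 -3\phi^2\phi', \displaybreak[0]\\
\tag{V} \phi''' & = 2\phi\phi''+4(\phi')^2-2\phi^2\phi',  \displaybreak[0]\\
\tag{VI} \phi''' & = \phi\phi''+5(\phi')^2-\phi^2\phi', \displaybreak[0]\\
\tag{VII} \phi''' & = \phi\phi''+2(\phi')^2+ 2\phi^2\phi', \displaybreak[0]\\
\tag{VIII} \phi''' & =  6\phi^2\phi', \displaybreak[0]\\
\tag{IX} \phi''' & = 12(\phi')^2+72\phi^2\phi'+54\phi^4, \displaybreak[0]\\
\tag{X} \phi''' & =  6\phi^2\phi'+\tfrac{3}{11}(9+7\sqrt{3})(\phi'+\phi^2)^2, \displaybreak[0]\\
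\tag{XI} \phi''' & = \tfrac12\kappa \phi\phi''+(\tfrac12\kappa+6)(\phi')^2-3\kappa\phi^2\phi'+\tfrac38\kappa^2\phi^4,\quad\kappa=1-k^2, \displaybreak[0]\\
\tag{XII} \phi''' & =  2 \phi\phi''-3(\phi')^2+\frac{4}{36-k^2}(6\phi'-\phi^2)^2.
\end{align}
Either square root of $3$ is allowed in~X. The integer $k$ may be taken positive, and in~XI it is not a multiple of~$6$. In~XII we take $k\in\{2,3,4,5\}$, for the solutions have natural boundaries when $k\geq 7$. Equation~(\ref{eq:chazy}) corresponds to the vector field
$$V=y\del{x}+z\del{y}+P(x,y,z)\del{z}$$
on $\CC^3$. A property holds for the \emph{generic orbit} if it holds for the orbits of all points outside a proper algebraic subset.

Motivated by his work with Rebelo on semicomplete vector fields~\cite{gui-reb}, Guillot determined the varieties that carry these orbits~\cite[Theorem~3]{guillot}. We will prove his theorem in the following form.

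\begin{thm}\label{main} The Zariski closure of the generic orbit of $V$ is
\begin{itemize}
\item a curve, and the orbit embeds into
\begin{itemize}
\item a rational curve, for Chazy~XII with $k\in\{2,3,4,5\}$;
\item an elliptic curve, for Chazy~VII and~VIII;
\end{itemize}
\item a surface, isomorphic to a Zariski open subset of
\begin{itemize}
\item a rational fibration over a rational curve, for Chazy~II;
\item a smooth projective rational surface on which $V$ is holomorphic, for Chazy~IV, V and~VI;
\item an Abelian surface on which $V$ is holomorphic and has no zeros, for Chazy~IX and~X.
\end{itemize}
\end{itemize}
For Chazy~XI, the generic orbit lies in an invariant surface that is a Zariski open subset of a rational fibration over an elliptic curve, on which $V$ is holomorphic and transverse to the fibers. This surface is the Zariski closure of the orbit if $\gcd(k,6)=1$. Otherwise, the closure is a curve and the orbit embeds into an elliptic curve.
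\end{thm}

The last sentence is a correction. For Chazy~XI, the argument in~\cite{guillot} concerns the invariant surface, which the statement there calls the closure of the generic orbit for every~$k$. We recover the description of this surface for every~$k$, and determine when it really is the closure. The exceptions come from Lam\'e equations with finite monodromy, a classical subject~\cite{maier}. Additional first integrals of this kind are noted for related systems in~\cite{guillot-quad}.

The weight of the proof in~\cite{guillot} lies in three cases. For Chazy~VI, a parametrization is shown to be birational by counting intersections with Puiseux series. (Equations IV--VI are revisited, on the basis of~\cite{guillot}, by Guillot and Mendes~\cite{gui-men}.) For Chazy~IX and~X, the proof uses first integrals of degrees $10$ and~$12$ and parametrizations obtained with computer algebra. These are followed by an explicit inverse in the first case and by a search for hidden periods in the second. We need none of this. For IV--VI, a logarithmic derivative embeds the surface in a projective space where $V$ is linear. For IX and~X, we start from the Abelian surface and exhibit one simple function on it that solves an auxiliary equation. A general argument then provides the embedding.

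Most of the substitutions are known. Equations II--VIII, XI and~XII were integrated by Chazy~\cite{chazy}; see also~\cite{cosgrove-2}. The passage from IX and~X to the fourth-order equations F-V and F-VI is due to Cosgrove~\cite{cosgrove-1,cosgrove-2}. Our solution of F-V is Jacobi's construction, as presented by Mumford~\cite{theta2}. The link between F-VI and a pair of quartic oscillators is found in the work of Conte, Musette and Verhoeven~\cite{cmv}, which builds on~\cite{bef}. Continuing a map along the flow, as we do in Proposition~\ref{embed}, is a device of Adler and van Moerbeke~\cite{amv}. What we contribute is a short route through these ideas to the geometric statement. The identities needed for it are derived below.

\section{The geometry of the equations}
A prime denotes the derivative along the vector field under consideration, so that $x'=y$ and $y'=z$. The \emph{rescalings}
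$$(x,y,z)\mapsto(\rho x,\rho^2y,\rho^3z),\qquad\rho\in\CC^*,$$
multiply $V$ by a constant and permute its orbits. Given a nonconstant quasihomogeneous first integral, we may thus suppose that it equals~$1$ on the generic orbit. Notice also that $V$ vanishes at the singular points of an invariant algebraic curve, since the local flow must fix them. Hence, if the closure of an orbit is a curve, the orbit embeds into the smooth projective model of this curve.

\subsection*{Chazy II} \emph{The closure of the generic orbit is a plane, compactified by $\CP^1\times\CP^1$.}
For $u=y-x^2$ the equation reads $u''=0$, and $(x,u,u')$ are polynomial coordinates on~$\CC^3$. On the plane $u'=1$,
$$V=(x^2+u)\del{x}+\del{u}.$$
On $\CP^1\times\CP^1$, fibered by~$u$, this vector field has a pole along the fiber $u=\infty$ and is transverse to the other fibers. Its solutions are the meromorphic functions $x=-\psi'/\psi$ of $u\in\CC$, where $\psi''+u\psi=0$. An algebraic one would be rational. But for rational~$x$, the function $x'-x^2$ is either bounded at infinity or has a pole of even order there, so it is not equal to~$u$. Every orbit in the plane is therefore Zariski dense in it.

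\subsection*{Chazy IV, V and VI} \emph{The closure of the generic orbit is the complement of a hyperplane section in, respectively, the projective plane, a smooth quadric and the del Pezzo surface of degree six. The vector field is the restriction of a linear one.}
Write a solution as $x=-\tau'/\tau$ and put $\tau_j=\tau^{(j)}/\tau$. Since $\tau_{j+1}=\tau_j'+\tau_1\tau_j$, the $\tau_j$ are polynomials on~$\CC^3$:
$$\tau_0=1,\qquad\tau_1=-x,\qquad \tau_2=x^2-y,\qquad \tau_3=-x^3+3xy-z,$$
$$\tau_4=x^4-6x^2y+3y^2+4xz-P.$$
Thus $(\tau_1,\tau_2,\tau_3)$ are polynomial coordinates, and the equation
\begin{equation}\label{bilinear}\tau\tau''''-\alpha\tau'\tau'''+\beta(\tau'')^2=0\end{equation}
is equation~(\ref{eq:chazy}) for
\begin{equation}\label{alphabeta}P=(1-\alpha+\beta)x^4+(3\alpha-2\beta-6)x^2y+(3+\beta)y^2+(4-\alpha)xz.\end{equation}
Our three equations correspond to $(\alpha,\beta)=(1,0)$, $(2,1)$ and $(3,2)$. In each case we find a first integral~$Q$ and a linear equation for~$\tau$.
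\begin{itemize}
\item For IV, (\ref{bilinear}) says that $Q=\tau_3$ is constant. We have $\tau'''=Q\tau$.
\item For V, the derivative of~(\ref{bilinear}) is $\tau\tau^{(5)}=\tau'\tau''''$, so $Q=\tau_4$ is constant. We have $\tau''''=Q\tau$.
\item For VI, (\ref{bilinear}) and its first three derivatives give
\begin{align*}\tau_4&=3\tau_1\tau_3-2\tau_2^2, & \tau_5&=2\tau_1\tau_4-\tau_2\tau_3,\\ \tau_6&=\tau_1\tau_5+\tau_2\tau_4-\tau_3^2, & \tau_7&=2\tau_2\tau_5-\tau_3\tau_4.\end{align*}
Substituting the first two relations in the last, $\tau_7=Q\tau_1$ for $Q=4\tau_2\tau_4-3\tau_3^2$. Moreover, $Q'=4\tau_2\tau_5-2\tau_3\tau_4-2\tau_1Q=0$. We have $\tau^{(7)}=Q\tau'$.
\end{itemize}
Hence, on $\Sigma=Q^{-1}(1)$, we have $\tau=\sum_{\lambda\in M}c_\lambda e^{\lambda t}$, where $M$ is the set of roots of $\lambda^3-1$, $\lambda^4-1$ or $\lambda^7-\lambda$. Let $N=|M|-1$.

For the generic orbit, no $c_\lambda$ vanishes. Indeed, if $\tau(0)=1$, the value at $t=0$ of the quasihomogeneous polynomial $\det(\tau_{i+j})_{0\leq i,j\leq N}$ is $\prod c_\lambda$ times the square of a Vandermonde determinant, so one example suffices. For~IV, take all the $c_\lambda$ equal. For~V, take a multiple of $\cosh t+i\cos t$. For~VI, start at $(\tau_1,\tau_2,\tau_3)=(0,0,i/\sqrt3)$. There $\tau_4=\tau_5=0$, $\tau_6=\frac13$ and $Q=1$, which gives $c_0=\frac23$ and $c_\lambda=\frac1{18}(1+i\sqrt3\lambda^3)$ for $\lambda^6=1$.

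The map $[\tau_0:\dots:\tau_N]$ embeds $\Sigma$ as a closed subvariety of an affine chart of~$\CP^N$. After a linear change of coordinates, the generic orbit becomes the part in this chart of the curve $t\mapsto[e^{\lambda t}]_{\lambda\in M}$, which is an orbit of a linear vector field. The differences of the elements of~$M$ generate a lattice of rank two. For a basis $e_1,e_2$ of it, the functions $\xi=e^{e_1t}$ and $\zeta=e^{e_2t}$ are algebraically independent. Since $M$ is a triangle, a square, or a regular hexagon with its center, the closure of our curve is the surface parametrized by
$$[1:\xi:\zeta],\qquad[1:\xi:\zeta:\xi\zeta]\qquad\text{or}\qquad[1:\xi:\xi^{-1}:\zeta:\zeta^{-1}:\xi\zeta:(\xi\zeta)^{-1}].$$
These are $\CP^2$, $\CP^1\times\CP^1$, and the blowup of $\CP^2$ at three non-collinear points. Each is preserved by the linear vector field, being the closure of one of its orbits.

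\subsection*{Chazy VII} \emph{The generic orbit embeds into an elliptic curve.}
For $u=y-x^2$ the equation reads $u''=-xu'$. Hence
$$u'''=-(x^2+u)u'+x^2u'=-uu'.$$
Since $x=-u''/u'$, the functions $(u,u',u'')$ are birational coordinates. In them, the generic orbit is a smooth cubic, given by $u''=a-\frac12u^2$ and $(u')^2=-\frac13u^3+2au+b$ for generic constants $a$ and~$b$.

\subsection*{Chazy VIII} \emph{The generic orbit embeds into an elliptic curve.}
Two integrations give $z=2x^3+a$ and $y^2=x^4+2ax+b$. This curve has genus one for generic $a$ and~$b$.

\subsection*{Chazy IX and X: a common reduction} \emph{In both cases, it is enough to find a suitable function on an Abelian surface.}
Let $A$ be an Abelian surface and $\Delta$ a holomorphic vector field on it. We write $p\mapsto p+t\Delta$ for its flow. We say that a function \emph{generates} $\CC(A)$ if, together with its successive derivatives along~$\Delta$, it generates this field over~$\CC$.

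\begin{prop}\label{embed} Suppose that the orbits of $\Delta$ are Zariski dense, and that $f$ generates $\CC(A)$ and solves~(\ref{eq:chazy}). Let $A_0\subset A$ be the complement of the poles of~$f$. Then $\Phi=(f,f',f'')$ is an isomorphism from $A_0$ onto a closed surface $\Sigma\subset\CC^3$, mapping $\Delta$ to~$V$. The closure of the generic orbit of~$V$ is a rescaling of~$\Sigma$.
\end{prop}

\begin{proof} Let $g_t$ be the local flow of~$V$. For $p\in A_0$ we have
\begin{equation}\label{flow}\Phi(p+t\Delta)=g_t(\Phi(p))\end{equation}
on every disk around $t=0$ where the right-hand side is defined. Every arc of an orbit of~$\Delta$ is Zariski dense, by analytic continuation.

If $\Phi(p)=\Phi(q)$ then, by~(\ref{flow}) and density, $\Phi$ is invariant under the translation by $q-p$. This translation acts trivially on $\CC(A)$, so $p=q$. The points where $d\Phi$ is not injective form a proper algebraic subset of~$A_0$. By~(\ref{flow}) it is invariant under the local flow, so it is empty.

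To see that $\Phi$ is proper, let $p_n\in A_0$ be such that $p_n\to p\in A$ and $\Phi(p_n)\to q\in\CC^3$. Choose a small $t$ with $p+t\Delta\in A_0$. Passing to the limit in~(\ref{flow}) gives $\Phi(p+t\Delta)=g_t(q)$. The map $g_{-t}\circ\Phi(\,\cdot+t\Delta)$ is then holomorphic near~$p$, and it coincides with~$\Phi$ by~(\ref{flow}). Thus $p\in A_0$.

The morphism $\Phi$ is a proper injective immersion, hence a closed embedding, and $\Sigma$ is the closure of each orbit it contains. Since $A$ has no rational curves, $\Sigma$ is not preserved by all rescalings. Its rescalings therefore fill a dense constructible subset of~$\CC^3$.
\end{proof}

We will obtain $f$ from a solution of
\begin{equation}\label{aux}2u'u'''-(u'')^2=a\,u(u')^2-b^2u^4.\end{equation}
For $(a,b^2)=(20,20)$ and $(18,12)$, the derivative of this equation, divided by~$2u'$, is the homogeneous form of F-V and F-VI respectively.

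\begin{prop}\label{miura} Suppose that $u$ generates $\CC(A)$ and solves~(\ref{aux}). If $(a,b)=(20,2\sqrt5)$, some solution of Chazy~IX generates $\CC(A)$. If $(a,b)=(18,2\sqrt3)$, for either determination of~$\sqrt3$, so does some solution of the corresponding equation Chazy~X.
\end{prop}

\begin{proof} Let $x=-(u''+bu^2)/(2u')$ and $v=x'-x^2$. Then
$$4(u')^2v=-2u'u'''-4bu(u')^2+(u'')^2-b^2u^4=-(a+4b)u(u')^2,$$
so $v=-\frac14(a+4b)u$. In particular, $x$ generates $\CC(A)$. The relation $u''+2xu'=-bu^2$ becomes $v''+2xv'=cv^2$ with $c=4b/(a+4b)$, that is,
$$x'''=2(x')^2+4x^2x'+c(x'-x^2)^2.$$
Thus $f=x/\nu$ solves
$$f'''=(c+2)\nu\,(f')^2+(4-2c)\nu^2f^2f'+c\nu^3f^4.$$
In the first case $c=2\sqrt5-4$, and $\nu=\frac32(1+\sqrt5)$ gives the coefficients $12$, $72$, $54$. In the second $c=\frac4{11}(3\sqrt3-4)$, and $\nu=\frac12(3+\sqrt3)$ gives $\gamma$, $6+2\gamma$, $\gamma$, where $\gamma=\frac3{11}(9+7\sqrt3)$.
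\end{proof}

It remains to produce, in each case, a pair $(A,\Delta)$ with Zariski dense orbits and a solution of~(\ref{aux}) that generates~$\CC(A)$.

\subsection*{Chazy IX} \emph{The closure of the generic orbit is a Zariski open subset of the Jacobian of the curve $\mu^2=\lambda^5-1$.}
This Jacobian~$A$ is birational to the surface of unordered pairs of points $(\lambda_1,\mu_1)$, $(\lambda_2,\mu_2)$ of the curve. Its holomorphic one-forms are spanned by $\sum d\lambda_i/\mu_i$ and $\sum\lambda_id\lambda_i/\mu_i$. They take the values $0$ and~$2$ on the vector field~$\Delta$ given by
$$\lambda_1'=\frac{2\mu_1}{\lambda_1-\lambda_2},\qquad\lambda_2'=\frac{2\mu_2}{\lambda_2-\lambda_1},$$
which is consequently holomorphic on~$A$. Multiplying $\lambda$ by a primitive fifth root of unity~$\epsilon$ induces a group automorphism of~$A$ that multiplies $\Delta$ by~$\epsilon^2$. No elliptic curve has a group automorphism of order five. Hence the closure of the one-parameter subgroup of~$\Delta$ is all of~$A$.

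Consider the polynomial in $\lambda$
$$U=(\lambda-\lambda_1)(\lambda-\lambda_2)=\lambda^2-u\lambda+p,$$
and let primes act on its coefficients. We have $U'(\lambda_i)=-2\mu_i$. It follows that $\CC(A)=\CC(u,p,u',p')$, that $U$ and~$U'$ are coprime, and that
$$(U')^2-4(\lambda^5-1)=UG$$
for a polynomial $G=-4\lambda^3-4u\lambda^2+\cdots$. Differentiating, $U'(2U''-G)=UG'$. So $U$ divides $2U''-G$, and the two leading coefficients show that the quotient is $4(\lambda+2u)$. Therefore
$$(U')^2-2UU''+4(\lambda+2u)U^2=4(\lambda^5-1).$$
The coefficients of $\lambda^3$, $\lambda^2$ and $\lambda$ give
\begin{align*}
4p&=6u^2-u'',\\
2p''&=(u')^2-2uu''+8u^3+8up,\\
2u'p'&=2up''+2pu''+4p^2-16u^2p.
\end{align*}
By the first relation, $u$ generates $\CC(A)$. Using the first two to eliminate $p''$ and $p$ from the right-hand side of the third, we get
$$8u'p'=4u(u')^2+20u^4-(u'')^2.$$
Since $4p'=12uu'-u'''$, this is~(\ref{aux}) with $a=b^2=20$.

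\subsection*{Chazy X} \emph{For both equations, the closure of the generic orbit is a Zariski open subset of $(\CC/\ZZ[i])^2$.}
Let $h=\sqrt3>0$ and $g=2$. Let $E_+$ and $E_-$ be the elliptic curves
$$p_\pm^2=q_\pm^4+h\pm g,$$
and let $\Delta$ be the holomorphic vector field on $E_+\times E_-$ given by $q_\pm'=p_\pm$. The period lattices of its two components are $(h\pm g)^{-1/4}\Lambda_0$, for one lattice $\Lambda_0=i\Lambda_0$. If an orbit were not Zariski dense, it would be an elliptic curve and these lattices would share a nonzero element. This would force $(h+g)/(h-g)=-7-4\sqrt3$ to lie in $\mathbf{Q}(i)$. The orbits are thus Zariski dense.

The involution that changes the signs of all four coordinates preserves the holomorphic one-forms, so it is a translation. Let $A$ be the quotient by it. The involution commutes with $(q_\pm,p_\pm)\mapsto(iq_\pm,p_\pm)$, which multiplies all holomorphic one-forms by~$i$. The lattice of $A$ is hence a free $\ZZ[i]$-module, and $A\simeq(\CC/\ZZ[i])^2$.

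Write $q_\pm=s\pm r$ and let
$$m=\frac{r'}{r},\qquad \xi=\frac sr,\qquad u=m^2-4s^2.$$
These are functions on~$A$. We will show that $u$ is the function we need. From $q_\pm''=2q_\pm^3$ we get
$$m'=2r^2+6s^2-m^2,\qquad s''=2s^3+6r^2s,$$
while the equations of the curves become
$$h=(s')^2+m^2r^2-r^4-6r^2s^2-s^4,\qquad g/r=2ms'-4s(r^2+s^2).$$
Differentiating $u$ and $\xi$ twice, we find
\begin{align}
u'&=2m(2r^2+6s^2-m^2)-8ss',\notag\\
u''&=6m^4-48m^2s^2-8m^2r^2+8r^4+56s^4+24mss'-8(s')^2\notag\\
&=6u^2+12g\xi-8h,\label{usecond}\\
\xi'&=(s'-ms)/r,\notag\\
\xi''&=[4s(r^2-s^2)-2m(s'-ms)]/r=2u\xi-g/r^2.\label{xisecond}
\end{align}
The field generated by $u$ and its derivatives contains $\xi$, by~(\ref{usecond}), and then $r^2$, by~(\ref{xisecond}). It also contains $m=(r^2)'/(2r^2)$ and $s'/r=\xi'+m\xi$. Adjoining $r$ to it gives $\CC(E_+\times E_-)$, in which it thus has index at most two. Hence $u$ generates~$\CC(A)$.

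The expressions for $u'$ and $g/r$ give $su'+mg/r=2u(s'-ms)$. The derivative of~(\ref{xisecond}) is therefore $\xi'''=6u\xi'$. In other words,
$$w=u''-6u^2=12g\xi-8h\qquad\text{satisfies}\qquad w'''=6uw'.$$
It follows that the derivatives of
$$I=w''-6uw+3(u')^2-12u^3\qquad\text{and}\qquad J=2(u'w'-uw'')-w^2$$
vanish. Since the orbits are dense, $I$ and $J$ are constant. We evaluate them at a point where $s=0$ and $r\neq0,\infty$. There, $g=2mrs'$, $h=(s')^2+m^2r^2-r^4$, and
$$u=m^2,\quad u'=2m(2r^2-m^2),\quad w=-8h,\quad w'=24m(s')^2,\quad w''=-48m^2(s')^2.$$
Consequently,
\begin{align*}
I&=48m^2\,[h-(s')^2-m^2r^2+r^4]=0,\\
J&=192m^2r^2(s')^2-64h^2=48g^2-64h^2=0.
\end{align*}
Substituting $w=u''-6u^2$, we conclude that
$$0=J+2uI=2u'u'''-(u'')^2-18u(u')^2+12u^4,$$
which is~(\ref{aux}) with $a=18$ and $b^2=12$.

\subsection*{Chazy XI} \emph{The generic orbit lies in a surface compactified by a $\CP^1$-bundle over an elliptic curve, where $V$ is holomorphic and transverse to the fibers. The orbit is Zariski dense in this surface exactly when $\gcd(k,6)=1$.}
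Let $\ell=\frac14(k^2-1)$ and $u=y+\ell x^2$. The equation reads $u''=6u^2$, and $(x,u,u')$ are polynomial coordinates. Let $\Sigma$ be the surface where the first integral $4u^3-(u')^2$ equals~$1$. Let $\wp$ be the Weierstrass function with $(\wp')^2=4\wp^3-1$, let $\Lambda$ be its lattice and let $E=\CC/\Lambda$. Setting $u=\wp(t)$ identifies $\Sigma$ with $\CC\times(E\setminus\{0\})$, and
$$V=(\wp(t)-\ell x^2)\del{x}+\del{t}.$$
This is holomorphic and transverse to the fibers on $\CP^1\times(E\setminus\{0\})$. For $\omega=e^{i\pi/3}$ we have $\omega\Lambda=\Lambda$, so $t^2\wp(t)$ is a power series in~$t^6$.

We will use the constant of integration as a coordinate on the missing fiber. If $k>1$, the solutions are $x=\psi'/(\ell\psi)$, with $\psi''=\ell\wp\psi$. This linear equation has the Frobenius solutions
$$\psi_\pm=t^{(1\pm k)/2}\Big(1+\sum_{j\geq1}b_j^\pm t^{6j}\Big),$$
because in the recursion for their coefficients $b_j^\pm$ is multiplied by $6j(6j\pm k)\neq0$. Near $t=0$, the general solution is thus
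\begin{equation}\label{glue}x=\frac{\psi_-'+c\psi_+'}{\ell(\psi_-+c\psi_+)}\quad(k>1),\qquad x=c-\zeta(t)\quad(k=1),\end{equation}
where $c\in\CP^1$ and $\zeta$ is the Weierstrass zeta function. Once the factor $t^{(1-k)/2}$ is cancelled, (\ref{glue}) is a M\"obius transformation $c\mapsto x$ whose coefficients are meromorphic in a disk~$D$ around~$0$. It is invertible for $t\neq0$. Use it to glue $\CP^1\times D$ to $\CP^1\times(E\setminus\{0\})$. We obtain a $\CP^1$-bundle $S\to E$, which is a projective surface on which $x$ is meromorphic, and which contains $\Sigma$ as a Zariski open subset. In the chart $(c,t)$ we have $V=\partial/\partial t$. This proves the first claim.

The flow of $V$ on~$S$ is complete. For $\lambda\in\Lambda$, it induces a M\"obius transformation $T_\lambda$ of the fiber over~$0$, which takes the solution $x(t)$ to $x(t+\lambda)$. The solutions are also permuted by $R\colon x(t)\mapsto\omega x(\omega t)$. We have $R(c)=\omega^kc$, by~(\ref{glue}), and $R^{-1}T_\lambda R=T_{\omega\lambda}$.

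If $\gcd(k,6)>1$, then $R^j=1$ for $j=2$ or $j=3$. So $T_\lambda$ is trivial for $\lambda$ in the lattice $(\omega^j-1)\Lambda$. Every orbit in~$S$ is then a finite unramified cover of~$E$, hence an elliptic curve.

If $\gcd(k,6)=1$, then $R$ has order six. Suppose that the group $T_\Lambda$ is finite. Together with~$R$, it generates a finite group of M\"obius transformations with an element of order six. Such a group is cyclic or dihedral, so $\langle R\rangle$ is normal in it. Thus $T_{(\omega-1)\lambda}=R^{-1}T_\lambda RT_\lambda^{-1}$ belongs to $\langle R\rangle$. Since $\omega-1=\omega^2$, all of $T_\Lambda$ lies in $\langle R\rangle$ and fixes $c=0$ and $c=\infty$. Then $\psi_+'/\psi_+$ (or $\zeta$, if $k=1$) is an elliptic function that has poles and whose residues are all positive, which is absurd.

So $T_\Lambda$ is infinite. At most two points of the fiber have a finite orbit under it, since a M\"obius transformation is determined by three values. All orbits of $V$ in~$S$, with at most two exceptions, thus meet this fiber in an infinite set, and are Zariski dense.

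\subsection*{Chazy XII} \emph{For $k\in\{2,3,4,5\}$, the generic solution is a rational function.}
We follow Chazy. Let $n=12/(6-k)$, so that $n=3,4,6,12$. For $x=n\phi/6$ the equation becomes
$$x'''=\frac{12}{n}xx''-\frac{18}{n}(x')^2+\frac{6n}{n-1}\Big(x'-\frac{x^2}{n}\Big)^2.$$
By~(\ref{alphabeta}), setting $x=-\tau'/\tau$ turns it into~(\ref{bilinear}), with
$$\alpha=\frac{4(n-3)}{n},\qquad\beta=\frac{3(n-2)(n-3)}{n(n-1)}.$$
Direct substitution shows that we have the following solutions:
$$\begin{array}{c|cccc} n&3&4&6&12\\ \hline
(\alpha,\beta)&(0,0)&(1,1/2)&(2,6/5)&(3,45/22)\\
\tau&t^3+t&t^4+t&t^5+t&t^{11}+11t^6-t.\end{array}$$
Regard $\tau$ as a binary form of degree~$n$. All of its transforms
$$\tau_\gamma(t)=(ct+d)^n\,\tau\Big(\frac{at+b}{ct+d}\Big),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}(2,\CC),$$
are solutions as well. For $n=3$ this holds because the equation is $\tau''''=0$. For $n>3$, the left-hand side of~(\ref{bilinear}) is a nonzero multiple of the fourth transvectant of $\tau$ with itself, which is a covariant.

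Consider the rational map $\mathrm{SL}(2,\CC)\dashrightarrow\CC^3$ that sends $\gamma$ to the initial conditions of $-\tau_\gamma'/\tau_\gamma$ at $t=0$. These determine $\tau_\gamma$ up to a constant factor, and hence its set of zeros in~$\CP^1$. This set has at least three points, so the map has finite fibers and is dominant. The generic orbit is thus parametrized by rational functions, and its closure is a rational curve. This completes the proof of Theorem~\ref{main}.

\end{document}
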